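\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cp}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the high-dimensional asymptotics\\ of the critical level of interlacement percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sznitman proved that the critical level $u_*$ for percolation of the vacant set of random interlacements on $\IZ^d$ is equivalent to $\log d$ as $d\to\infty$. We give an elementary and self-contained proof of both halves of this result, which yields the sharper statement $u_*=\log d+O(1)$. The lower bound is a second moment computation over oriented paths, and the upper bound is a union bound over families of chordless paths. The only input about the model is the formula for the probability that a finite set is vacant.
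\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The vacant set of random interlacements, introduced in \cite{S10}, is a percolation model on $\IZ^d$, $d\ge3$, with polynomially decaying correlations. In high dimension its critical level grows like $\log d$, just as it does on the $2d$-regular tree \cite{T09}. Sznitman established this in two articles, \cite{S11a} for the lower bound and \cite{S11b} for the upper bound. Our purpose is to prove both bounds in a few pages, and with a bounded error term.

We first recall the model. The interlacement at level $u\ge0$ is the trace of a Poisson cloud of doubly infinite random walk trajectories, with intensity proportional to $u$. Its complement $\cV^u\subseteq\IZ^d$ is the vacant set. The law of $\cV^u$ is determined by
\begin{equation}\label{law}
\IP[K\subseteq\cV^u]=e^{-u\cp(K)}\qquad\text{for finite }K\subseteq\IZ^d,
\end{equation}
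where $\cp(K)$ is the capacity of $K$; see (2.16) of \cite{S10}. In particular, this law is translation invariant. The critical level $u_*=u_*(d)\in(0,\infty)$ is characterized as follows \cite{S10,SS09}:
\begin{equation}\label{crit}
\text{$\cV^u$ has a.s.\ an infinite component if $u<u_*$, and a.s.\ none if $u>u_*$.}
\end{equation}
Nothing else about interlacements will be needed.

\begin{theorem}\label{main}
There is a constant $c$ such that, for all large $d$,
\begin{equation}\label{bounds}
\log\frac d8\;\le\;u_*\;\le\;\log(2d)+c\,\frac{\log d}{\sqrt d}.
\end{equation}
In particular,
\begin{equation}\label{limit}
\lim_{d\to\infty}u_*/\log d=1.
\end{equation}
\end{theorem}

The statement (\ref{limit}) is Theorem 0.1 of \cite{S11b}. Its original proof has two parts. For the lower bound, \cite{S11a} grows vacant trees in a hypercube, merges them by isoperimetry and two rounds of sprinkling, and then runs a planar renormalization. For the upper bound, \cite{S11b} feeds a local Peierls estimate into a renormalization scheme with sprinkling, which requires control of Harnack constants as $d\to\infty$. R\'ath \cite{R15} later found a short proof that $0<u_*<\infty$, but his bounds do not give (\ref{limit}); the upper one is at least of order $d$.

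Here is the idea of our proof. For the lower bound, we count the vacant oriented paths from the origin, weighting each by the inverse of its probability (\ref{law}). The second moment of this count is an exponential moment of the interaction between two paths. Once one path is frozen, the interaction is at most an additive functional of the other. Each term of this functional is at most $1$, and the expected sum of the terms after the first is $O(1/d)$. This is enough when $e^u$ is a small multiple of $d$.

For the upper bound, we extract from a long vacant path $2^n$ well separated pieces of about $d^{3/2}$ sites each. The pieces are long enough for the cost of locating them to be negligible, so there are essentially $2d$ choices per site. If the path is taken to be chordless, they are also short enough for their union to have capacity $1-o(1)$ per site. A union bound then gives the threshold $\log(2d)$.

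The methods have the following sources. The second moment method for oriented paths goes back to Kesten's argument in Cox and Durrett \cite{CD83}. Freezing one of the two paths is as in Benjamini, Pemantle and Peres \cite{BPP98}, and the exponential moment is bounded by a discrete form of Khas'minskii's lemma \cite{K59}. The dyadic extraction comes from Sznitman \cite{S11b,S12}, and combining it directly with (\ref{law}) is the idea of R\'ath \cite{R15}. We follow R\'ath's argument, with pieces of path in place of single sites; a Peierls count of separated pieces already occurs in Section 3 of \cite{S11b}. The closest work in overall design is that of Charbonneau and Michelen \cite{CM26}. They use tree embeddings and a weighted second moment over directed paths to find the order of the vacant percolation threshold of the Poisson Boolean model in high dimension. What we add are the estimates that make these methods sharp for interlacements, notably (\ref{key}), and the use of chordless pieces of intermediate length.

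Section \ref{sec1} contains the estimates on capacities and random walks. The lower bound is proved in Section \ref{sec2} and the upper bound in Section \ref{sec3}, independently of each other. Section \ref{sec4} puts them together and records two consequences.

The letter $c$ stands for a positive constant whose value may vary between occurrences, while $c_0$ keeps a fixed value. Constants depend on no parameter, and in particular not on $d$. We assume $d\ge6$ from now on.

\section{Notation and elementary estimates}\label{sec1}

This section provides two inequalities for capacities and the Green function bounds to be used with them. All of the latter come from one estimate on multinomial probabilities.

We write $|x|_1$ for the $\ell^1$-norm of $x\in\IZ^d$, and $|K|$ for the cardinality of a set $K$. Distances are $\ell^1$-distances. The \emph{height} of $x$ is the sum of its coordinates. A set is \emph{thin} if it has at most one point of each height. Singletons are thin, and so are translates of thin sets.

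Under a probability $P$, with expectation $E$, we consider two independent walks started at $0$. The first, $(X_n)_{n\ge0}$, is the simple random walk. The second, $(S_n)_{n\ge0}$, is the \emph{oriented} walk, whose steps are independent and uniform on the $d$ vectors of the canonical basis. For $x,z\in\IZ^d$ and finite $K\subseteq\IZ^d$, set
\[
g(z)=\sum_{n\ge0}P[X_n=z],\qquad g(x,K)=\sum_{y\in K}g(y-x).
\]
Note that $g(z)=g(-z)$ and $g(0)\ge1$. The equilibrium measure and the capacity of $K$ are
\[
e_K(x)=P[x+X_n\notin K\text{ for all }n\ge1]\quad(x\in K),\qquad \cp(K)=\sum_{x\in K}e_K(x).
\]
The capacity increases with $K$, as one sees from (\ref{law}). Decomposing according to the last visit of $x+X$ to $K$ gives the classical identity
\begin{equation}\label{last}
\sum_{y\in K}g(y-x)\,e_K(y)=1\qquad\text{for }x\in K.
\end{equation}

The first inequality below is standard. The second is a truncated variant of the mutual energy bound (1.33) of \cite{S11a}.

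\begin{lemma}\label{lemcap}
For finite nonempty sets $K,A,B\subseteq\IZ^d$,
\begin{align}
\cp(K)&\ge|K|\Big/\max_{y\in K}g(y,K),\label{caplow}\\
\cp(A)+\cp(B)-\cp(A\cup B)&\le\sum_{x\in A}h_B(x),\quad\text{where }h_B(x)=\min\{1,\,2g(x,B)\}.\label{inter}
\end{align}
\end{lemma}

\begin{proof}
Summing (\ref{last}) over $x\in K$ gives $|K|=\sum_{y\in K}g(y,K)e_K(y)$, whence (\ref{caplow}).

Let $A'=\{x\in A:\,2g(x,B)<1\}$. This set is disjoint from $B$, since $g(0)\ge1$. For $x\in A'$, the difference $e_{A'}(x)-e_{A'\cup B}(x)$ is at most the probability that $x+X$ visits $B$, and so at most $g(x,B)$. Likewise $e_B(y)-e_{A'\cup B}(y)\le g(y,A')$ for $y\in B$. Summing over $x$ and $y$, we get
\[
\cp(A')+\cp(B)-\cp(A'\cup B)\le2\sum_{x\in A'}g(x,B).
\]
Moreover $\cp(A)\le\cp(A')+|A\setminus A'|$, because $e_A\le e_{A'}$ on $A'$ and $e_A\le1$. Since $\cp(A\cup B)\ge\cp(A'\cup B)$, the claim (\ref{inter}) follows.
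\end{proof}

\begin{lemma}\label{lemm}
The numbers $m_k=\max_zP[S_k=z]$ satisfy
\begin{equation}\label{msum}
\sum_{k\ge2}k\,m_k\le c\,d^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The law of $S_k$ is multinomial: $P[S_k=z]=d^{-k}k!/(z_1!\cdots z_d!)$ if $z$ has nonnegative coordinates and height $k$. Hence $m_k\le k!\,d^{-k}$. Also $m_{k+1}\le m_k$, since the law of $S_{k+1}$ is an average of translates of the law of $S_k$. The terms with $2\le k<d$ therefore contribute at most $2m_2+3m_3+d^2m_4\le c\,d^{-2}$.

For $k=jd$ with $j\ge1$, the multinomial coefficient is largest at $z=(j,\dots,j)$. Stirling's bounds $\sqrt{2\pi n}\,(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$ then give $m_{jd}\le e\sqrt{jd}\,(2\pi j)^{-d/2}$. Grouping the terms with $jd\le k<(j+1)d$, and recalling that $d\ge6$, we find
\[
\sum_{k\ge d}k\,m_k\le\sum_{j\ge1}2jd^2\,m_{jd}\le2e\,d^{5/2}(2\pi)^{-d/2}\sum_{j\ge1}j^{(3-d)/2}\le c\,d^{-2}.\qedhere
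\]
\end{proof}

In the next lemma, (\ref{key}) serves for the lower bound on $u_*$ and (\ref{green}) for the upper bound.

\begin{lemma}\label{lemg}
For every finite thin set $B$ and every $x\in\IZ^d$,
\begin{equation}\label{key}
\sum_{i\ge1}E[g(x+S_i,B)]\le\frac3d+\frac c{d^2}.
\end{equation}
In addition,
\begin{equation}\label{green}
g(0)\le1+\frac cd,\qquad g(z)\le\frac cd\ \text{ if }|z|_1=1,\qquad g(z)\le\frac c{d^2|z|_1}\ \text{ if }|z|_1\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Set $q_N=m_{\lceil N/2\rceil}$ for $N\ge1$. By (\ref{msum}),
\begin{equation}\label{qsum}
q_1=q_2=\frac1d,\qquad\sum_{N\ge3}N\,q_N\le c\,d^{-2}.
\end{equation}
We claim that for every thin set $B$ and all $i,n\ge0$ with $N=i+n\ge1$,
\begin{equation}\label{thin}
P[S_i+X_n\in B]\le q_N.
\end{equation}
Each step of $X$ is a uniform sign times an independent uniform basis vector. Condition on these signs. Then $S_i+X_n$ is a sum of $N$ independent uniform basis vectors with prescribed signs. Its height is now deterministic, so there is at most one point of $B$ that it can reach. Choose $\lceil N/2\rceil$ terms of the sum that carry the same sign, and condition also on all the other terms. The sum of the chosen terms is distributed as $S_{\lceil N/2\rceil}$ or as $-S_{\lceil N/2\rceil}$, so it takes any given value with probability at most $q_N$. This proves (\ref{thin}).

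There are $N$ pairs $(i,n)$ with $i\ge1$, $n\ge0$ and $i+n=N$. Applying (\ref{thin}) to $B-x$, we obtain
\[
\sum_{i\ge1}E[g(x+S_i,B)]=\sum_{i\ge1}\sum_{n\ge0}P[S_i+X_n\in B-x]\le\sum_{N\ge1}N\,q_N,
\]
and (\ref{key}) follows from (\ref{qsum}).

Taking $i=0$ and $B=\{z\}$ in (\ref{thin}) gives $P[X_n=z]\le q_n$ for $n\ge1$. Since $\sum_{n\ge1}q_n\le c/d$, this proves the first two bounds in (\ref{green}). Now let $|z|_1\ge2$. Only times $n\ge|z|_1$ contribute to $g(z)$. Time $n=2$ contributes only if $|z|_1=2$, and then at most $2(2d)^{-2}$. Thus
\[
g(z)\le\frac1{d^2|z|_1}+\sum_{n\ge3}\frac n{|z|_1}\,q_n\le\frac c{d^2|z|_1}.\qedhere
\]
\end{proof}

\section{The lower bound: Oriented paths}\label{sec2}

The goal of this section is to find infinite oriented paths in the vacant set by the second moment method.

\begin{proposition}\label{proplow}
For large $d$ and $u=\log(d/8)$, the origin belongs to an infinite component of $\cV^u$ with probability at least $1/d$.
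\end{proposition}

\begin{proof}
Let $\Gamma_n$ be the collection of the $d^n$ possible values of the set $\{S_0,\dots,S_n\}$. This random set is uniform on $\Gamma_n$, and all members of $\Gamma_n$ are thin. Define
\[
Z_n=d^{-n}\sum_{A\in\Gamma_n}e^{u\cp(A)}\,\mathbf 1\{A\subseteq\cV^u\}.
\]
By (\ref{law}) we have $\IE[Z_n]=1$. By (\ref{law}) and (\ref{inter}),
\begin{equation}\label{second}
\IE[Z_n^2]=d^{-2n}\sum_{A,B\in\Gamma_n}e^{u(\cp(A)+\cp(B)-\cp(A\cup B))}
\le\max_{B\in\Gamma_n}E\Big[\prod_{i=0}^ne^{uh_B(S_i)}\Big].
\end{equation}

Fix $B\in\Gamma_n$ and put $f=e^{uh_B}-1\ge0$. Since $0\le h_B\le1$, convexity of the exponential gives
\[
f(x)\le(e^u-1)\,h_B(x)\le2e^ug(x,B)=\frac d4\,g(x,B).
\]
It now follows from (\ref{key}) that for large $d$, uniformly in $n$ and $B$,
\begin{equation}\label{small}
\sup_{x\in\IZ^d}\sum_{i\ge1}E[f(x+S_i)]\le\frac34+\frac cd\le\frac78.
\end{equation}
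We expand the product of the factors $1+f(S_i)$, $1\le i\le n$. In the terms of degree $k$ we sum first over $i_k$, then over $i_{k-1}$, and so on. By the Markov property and (\ref{small}), each summation costs a factor of at most $7/8$. Hence
\[
E\Big[\prod_{i=1}^n\big(1+f(S_i)\big)\Big]
=1+\sum_{k\ge1}\ \sum_{1\le i_1<\dots<i_k\le n}E\big[f(S_{i_1})\cdots f(S_{i_k})\big]
\le\sum_{k\ge0}\Big(\frac78\Big)^k=8.
\]
The factor with $i=0$ in (\ref{second}) is at most $e^u=d/8$. Thus $\IE[Z_n^2]\le d$, and the Cauchy--Schwarz inequality yields $\IP[Z_n>0]\ge1/d$ for all $n$. The events $\{Z_n>0\}$ decrease with $n$, and on their intersection the component of the origin in $\cV^u$ is infinite.
\end{proof}

\section{The upper bound: Chordless paths}\label{sec3}

We now construct families of finite sets such that every long vacant path from the origin forces some member to be vacant. We then compare the number of members with their capacity.

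A \emph{chordless path} is a sequence $x_0,\dots,x_N$ of distinct sites such that $|x_i-x_j|_1=1$ exactly when $|i-j|=1$. A shortest path joining two sites within a given set is chordless, and so is any segment of a chordless path. We use the scales
\begin{equation}\label{scales}
\ell=\lceil d^{3/2}\rceil,\qquad L_n=4^n\ell\quad(n\ge0).
\end{equation}
For $x\in\IZ^d$, let $\cF_0(x)$ consist of the ranges of the chordless paths that start at $x$ and have $\ell$ sites. Define inductively
\begin{equation}\label{fam}
\cF_{n+1}(x)=\big\{K\cup K':\ K\in\cF_n(x),\ K'\in\cF_n(y)\text{ for some $y$ with }|y-x|_1=3L_n\big\}.
\end{equation}
By induction, every member of $\cF_n(x)$ lies within distance $L_n$ of $x$. The sets $K$ and $K'$ in (\ref{fam}) are therefore at distance at least $L_n$ from each other. In particular they are disjoint, so every member of $\cF_n(x)$ has exactly $2^n\ell$ sites.

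\begin{lemma}\label{lemfam}
There is a constant $c_0$ such that the following hold for all $n\ge0$ and $x\in\IZ^d$.
\begin{itemize}
\item[\rm(i)] If a chordless path starts at $x$ and ends at distance at least $L_n$ from $x$, then its range contains a member of $\cF_n(x)$.
\item[\rm(ii)] $\log|\cF_n(x)|\le2^n\big(\ell\log(2d)+d\log(28\ell)\big)$.
\item[\rm(iii)] $\cp(K)\ge2^n\ell\big/(1+c_0d^{-1/2})$ for every $K\in\cF_n(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n=0$, take the first $\ell$ sites of the path. Assume the claim for $n$, and let the path end at distance at least $L_{n+1}=4L_n$ from $x$. Its range contains some $K\in\cF_n(x)$. The path also visits a site $y$ with $|y-x|_1=3L_n$. Its segment from $y$ onward ends at distance at least $L_n$ from $y$, and so contains some $K'\in\cF_n(y)$. Then $K\cup K'\in\cF_{n+1}(x)$.

(ii) The number $M_n=|\cF_n(x)|$ does not depend on $x$, and $M_0\le(2d)^\ell$. There are at most $(6L_n+1)^d\le(7L_n)^d$ choices of $y$ in (\ref{fam}), so $M_{n+1}\le(7L_n)^dM_n^2$. Taking logarithms and iterating gives
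\[
2^{-n}\log M_n\le\ell\log(2d)+d\sum_{k\ge0}2^{-k-1}\log(7\cdot4^k\ell)=\ell\log(2d)+d\log(28\ell).
\]

(iii) Let $a_n$ be the maximum of $g(z,K)$ over $K\in\cF_n(x)$ and $z\in K$; it does not depend on $x$. A site of a chordless path has at most two neighbors on the path. Hence, by (\ref{green}),
\[
a_0\le\Big(1+\frac cd\Big)+2\,\frac cd+\ell\,\frac c{d^2}\le1+c\,d^{-1/2}.
\]
In (\ref{fam}), the sets $K$ and $K'$ have $2^n\ell$ sites each and are at distance at least $L_n\ge2$. Using (\ref{green}) again, we get
\[
a_{n+1}\le a_n+2^n\ell\,\frac c{d^2L_n}=a_n+c\,2^{-n}d^{-2}.
\]
Thus $\sup_na_n\le1+c_0d^{-1/2}$ for a suitable $c_0$, and (\ref{caplow}) proves the claim.
\end{proof}

We introduce the level
\begin{equation}\label{ubar}
\bar u=\big(1+c_0d^{-1/2}\big)\Big(\log(2d)+\frac{d\log(28\ell)+1}{\ell}\Big).
\end{equation}

\begin{proposition}\label{propup}
For all $n\ge0$,
\begin{equation}\label{decay}
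\IP\big[\text{a path in $\cV^{\bar u}$ joins $0$ to a site at distance at least $L_n$}\big]\le e^{-2^n}.
\end{equation}
\end{proposition}

\begin{proof}
If such a path exists, then a shortest one is chordless. By Lemma \ref{lemfam}(i), some member of $\cF_n(0)$ is then contained in $\cV^{\bar u}$. By (\ref{law}) and Lemma \ref{lemfam}(ii), (iii), the probability of this is at most
\[
\sum_{K\in\cF_n(0)}e^{-\bar u\cp(K)}
\le\exp\Big\{2^n\Big(\ell\log(2d)+d\log(28\ell)-\frac{\bar u\,\ell}{1+c_0d^{-1/2}}\Big)\Big\}=e^{-2^n}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec4}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{proplow} and (\ref{crit}) show that $u_*\ge\log(d/8)$ for large $d$. Letting $n\to\infty$ in (\ref{decay}), we see that the origin a.s.\ lies in no infinite component of $\cV^{\bar u}$. By translation invariance, all components of $\cV^{\bar u}$ are a.s.\ finite, so $u_*\le\bar u$ by (\ref{crit}). Finally, (\ref{scales}) and (\ref{ubar}) give $\bar u\le\log(2d)+c\,d^{-1/2}\log d$. This proves (\ref{bounds}), and hence (\ref{limit}).
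\end{proof}

\begin{remark}
(1) The article \cite{S11b} also obtains (\ref{limit}) for the parameter $u_{**}\ge u_*$. This is the infimum of the levels at which the probability of a vacant crossing from $[-L,L]^d$ to the boundary of $[-2L,2L]^d$ decays at least like a negative power of $L$. Our argument covers this as well. For $L_n\le L<L_{n+1}$, we sum (\ref{decay}) over the starting points of the crossing. At level $\bar u$, the crossing probability is then at most
\[
(2L+1)^de^{-2^n}\le(2L+1)^d\exp\big\{-\tfrac12\sqrt{L/\ell}\big\}.
\]
Thus $u_{**}\le\bar u$, and (\ref{bounds}) holds for $u_{**}$ too. The equality $u_*=u_{**}$ has since been proved in \cite{DGRST}, but it is not used here.

(2) Remark 4.1(2) of \cite{S11b} asks whether the critical density $\IP[0\in\cV^{u_*}]=e^{-u_*/g(0)}$ is equivalent to $1/(2d)$. From (\ref{bounds}) and $1\le g(0)\le1+c/d$ we obtain
\[
\frac{1-o(1)}{2d}\le\IP[0\in\cV^{u_*}]\le\frac{8+o(1)}d.
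\]
This identifies the order of the critical density and proves one of the two inequalities in question. We do not prove the other. Oriented paths cannot give it, since they have $d$ rather than $2d$ choices at each step.
\end{remark}

\end{document}
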